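\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\cc}{\operatorname{cc}}
\newcommand{\hs}{\operatorname{hs}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\emph{\textbf{#1}}}

\title{Hanging Curtains for a Tight Bound on Convex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden set in a planar region is a set of points no two of which see each other. Its size is the standard lower bound on the number of convex pieces needed to cover the region. For simple polygons this bound is correct up to a constant factor. For polygons with holes, and for closed planar sets in general, Matou\v{s}ek and Valtr (1999) showed that if every hidden set has at most $k$ points, then $18k^3$ convex pieces suffice, and that $\Omega(k^2)$ may be necessary.

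We close this gap: $8k^2$ convex pieces always suffice. We trace the boundary with $k$ concave and $k$ convex curves, and charge every piece to a crossing between curves of opposite kinds. For polygons with at most $h$ holes we obtain the tight bound $\Theta(k\cdot\min\{h+1,k\})$. We also give an $O(n^3\log n)$-time algorithm that, for a polygon with holes and $n$ vertices, returns a hidden set of some size $k$ together with a cover by at most $7k^2$ convex polygons.
\end{abstract}

\section{Introduction}

The \emph{convex cover number} $\cc(X)$ of a closed set $X\subseteq\mathbb R^2$ is the least number of convex sets whose union is $X$. Computing it for a polygon is the \emph{Minimum Convex Cover} (MCC) problem, which is NP-hard~\cite{OS83,CR94} and even $\exists\mathbb R$-complete~\cite{Abr21}. For polygons with holes and $n$ vertices, Eidenbenz and Widmayer~\cite{EW03} gave an $O(\log n)$-approximation. Filtser, Maimon and Yomtovyan~\cite{FMY26} recently obtained this ratio in $O(n^8)$ time, down from $O(n^{29}\log n)$. Both algorithms run greedy set cover on a discretization, and they say little about \emph{why} a given polygon needs many pieces.

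The natural reason is a hidden set. Two points of $X$ \emph{see} each other if the segment between them lies in $X$, and a subset of $X$ is \emph{hidden} if no two of its points see each other~\cite{She89}. Let $\hs(X)$ be the largest size of a hidden set. A convex piece contains at most one point of a hidden set, so $\hs(X)\le\cc(X)$. Browne, Kasthurirangan, Mitchell and Polishchuk~\cite{BKMP23} proved that $\cc(P)=O(\hs(P))$ for every simple polygon $P$, and obtained constant-factor approximations for both numbers. As pointed out in~\cite{FMY26}, their method breaks down when there are holes. How large can $\cc(X)$ be in terms of $\hs(X)$ in general?

This question is older than MCC. In convex geometry, a set with $\hs(X)\le k$ is called \emph{$(k+1)$-convex}. Valentine~\cite{Val57} proved in 1957 that a closed planar set with $\hs(X)\le2$ is a union of three convex sets. Eggleston~\cite{Egg74} showed that, for compact planar sets, finitely many pieces suffice for every $k$. Breen and Kay~\cite{BK76} gave a bound exponential in $k$, and Perles and Shelah~\cite{PS90} reduced it to $k^6$. In 1999, Matou\v{s}ek and Valtr~\cite{MV99} proved an upper bound of $18k^3$ and a lower bound of $\Omega(k^2)$. To our knowledge the exponent has remained open since then, even for polygons.

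Our proof starts from Dilworth's theorem, applied to a visibility order on the boundary. This is an established tool in the area. For example, Browne et al.~\cite{BKMP23} cover the boundary of a weakly visible polygon by a minimum path cover of a DAG on its edges. It is tempting to cut $X$ into hole-free parts and apply this tool to each, but there may be $\Theta(k^2)$ holes, and a part may cost $k$ pieces. We instead apply Dilworth's theorem to all of $X$ at once, and let the resulting curves wind between the holes. The new ingredient is a way to cover the region between these curves that never pays for a crossing of two curves of the same kind.

\paragraph{Our contribution.}
We determine the order of growth. Every closed set $X\subseteq\mathbb R^2$ satisfies
\[
\cc(X)\le 8\,\hs(X)^2
\]
(Theorem~\ref{thm:main}). By the lower bound of~\cite{MV99}, this is tight up to the constant. No regularity of the boundary is assumed.

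For polygons we prove two further results. First, the proof becomes an $O(n^3\log n)$-time algorithm that returns a hidden set of some size $k$ and a cover of size at most $7k^2$ (Theorem~\ref{thm:alg}). In particular, it is an $O(\sqrt n)$-approximation for the maximum hidden set problem with holes, which is NP-hard to approximate within $n^{c}$ for some $c>0$~\cite{Eid02}. Second, among polygons with at most $h$ holes and $\hs\le k$, the largest convex cover number is $\Theta(k\cdot\min\{h+1,k\})$ (Theorem~\ref{thm:holes}). This says exactly how the constant-factor relation for simple polygons degrades as holes are added. Our results do not improve the worst-case $O(\log n)$ ratio for MCC.

\section{Outline of the proof}\label{sec:outline}

Let $X$ be compact with $\hs(X)\le k$, where $k\ge1$. Unbounded sets are handled at the end of Section~\ref{sec:curtains}. We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and call $x(p)$ its abscissa.

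\paragraph{Fibers.}
The \dfn{fiber} of $X$ at $x$ is $X_x=\{y: (x,y)\in X\}$. Points in different components of a fiber do not see each other, so $X_x$ consists of at most $k$ disjoint compact intervals. If $[\beta,\tau]$ is one of them, then $(x,\tau)$ is a \dfn{top point} and $(x,\beta)$ is a \dfn{bottom point}.

\paragraph{Caps and cups.}
A \dfn{cap} is a continuous concave function on a compact (possibly empty) interval whose graph lies in $X$. We give it the value $-\infty$ outside that interval. A \dfn{cup} is the same with ``convex'' in place of ``concave'' and $+\infty$ in place of $-\infty$. Caps and cups are the two kinds of \dfn{curves}. A family of curves \dfn{traces} $X$ if, for all but countably many $x$, every top point with abscissa $x$ lies on one of its caps, and every bottom point with abscissa $x$ lies on one of its cups. In Section~\ref{sec:trace} we show that $k$ caps and $k$ cups can trace $X$.

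\paragraph{Curtains and necks.}
Two caps may cross arbitrarily often, so the arrangement of the curves can have any number of faces. However, a cap and a cup change their vertical order at most twice. In Section~\ref{sec:curtains} we use only these $O(k^2)$ changes. From every cap we hang a \emph{curtain} down to the nearest cup below it, and from every cup we raise one to the nearest cap above it. The curtains form $O(k^2)$ convex pieces. They miss only points whose nearest curve above is a cup and whose nearest curve below is a cap. We call such a place a \emph{neck}, and we show that the necks can be covered by $O(k^2)$ more pieces.

\section{Tracing the boundary}\label{sec:trace}

We want paths through top points to be concave. The obstruction is a point such as the tip of a stalactite. Call a top point $p$ \dfn{sharp} if it sees two points $a,b$ with $x(a)<x(p)<x(b)$ and $\slope(ap)<\slope(pb)$. The next lemma adapts the classical proof that a function has only countably many corners.

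\begin{lemma}\label{lem:sharp}
The sharp top points have only countably many distinct abscissae.
\end{lemma}
\begin{proof}
Label each sharp top point $p$ by a rational $s$ with $\slope(ap)<s<\slope(pb)$ and a positive integer $j$ with the following properties. The segments $ap$ and $pb$ have horizontal extent at least $1/j$ and slope at most $j$ in absolute value. Moreover, the open vertical segment of length $1/j$ directly above $p$ misses $X$. Such a $j$ exists because the fiber has finitely many components.

Suppose that $p$ and $q$ have the same label, $x(p)<x(q)$, and $|pq|<1/(j(j+1))$. The right segment of $p$ contains a point $q'$ with abscissa $x(q)$, and $|qq'|\le (j+1)|pq|<1/j$. Since $q'\in X$, it is not above $q$. Hence $\slope(pq)\ge\slope(pq')>s$. The same argument for the left segment of $q$ gives $\slope(pq)<s$, a contradiction.

So within any sufficiently small disk, all points with a given label have the same abscissa. Countably many such disks cover the plane, and there are countably many labels.
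\end{proof}

\begin{lemma}\label{lem:dilworth}
Let $T$ be a finite set of top points, none of them sharp. Then, for some $j$, the set $T$ contains a hidden set of size $j$ and is covered by $j$ concave polygonal paths in $X$ whose vertices belong to $T$.
\end{lemma}
\begin{proof}
Form a DAG on $T$ with an arc from $p$ to $q$ whenever $x(p)<x(q)$ and $p$ sees $q$. Order $T$ by reachability. By Dilworth's theorem~\cite{Dil50}, for some $j$ this order has an antichain of size $j$ and a partition into $j$ chains.

The antichain is a hidden set. Indeed, two of its points with different abscissae are not joined by an arc, and two top points with the same abscissa lie in different components of the fiber. Each chain is contained in a directed path of the DAG. This is an $x$-monotone polygonal path in $X$, and it is concave because none of its vertices is sharp.
\end{proof}

Visibility itself need not be transitive, since the region below one of these paths may contain holes. We will use only that the paths themselves lie in $X$.

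\begin{theorem}\label{thm:trace}
A compact set $X$ with $\hs(X)\le k$ is traced by $k$ caps and $k$ cups.
\end{theorem}
\begin{proof}
By symmetry it suffices to find the caps. Let $T$ be the set of top points that are not sharp, and choose finite sets $T_1\subseteq T_2\subseteq\dots\subseteq T$ whose union is dense in $T$. By Lemma~\ref{lem:dilworth}, each $T_i$ is covered by the graphs of $k$ caps $f_{i,1},\dots,f_{i,k}$, some of which may be empty.

Uniformly bounded concave functions are uniformly Lipschitz away from the ends of their domains. We may therefore pass to a subsequence in which, for each $r$, one of the following holds. Either $f_{i,r}$ is always empty, or its domain converges to an interval $[\alpha_r,\alpha'_r]$ and $f_{i,r}$ converges locally uniformly on $(\alpha_r,\alpha'_r)$. If $\alpha_r<\alpha'_r$, the limit is bounded and concave, so it extends continuously to $[\alpha_r,\alpha'_r]$. Since $X$ is closed, this extension is a cap $f_r$. In the other cases let $f_r$ be empty.

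Let $p\in T$ have an abscissa different from all $\alpha_r$ and $\alpha'_r$. Choose $p_i\in T_i$ with $p_i\to p$. For some $r$, the point $p_i$ lies on $f_{i,r}$ for infinitely many $i$. Then $x(p)\in(\alpha_r,\alpha'_r)$, and locally uniform convergence shows that $p$ lies on $f_r$. By Lemma~\ref{lem:sharp}, the top points not treated in this way have countably many abscissae.
\end{proof}

\section{Hanging curtains}\label{sec:curtains}

Fix $k$ caps and $k$ cups that trace the compact set $X$. Call an abscissa \dfn{regular} if it is not one of the countably many exceptions in the definition of tracing. Since regular abscissae are dense and $X$ is closed, we have the following way of producing convex pieces.

\begin{observation}\label{obs:fill}
Let $l\le u$ be finite functions on an open interval $J$, with $l$ convex and $u$ concave. If $[l(x),u(x)]\subseteq X_x$ for every regular $x\in J$, then the closure of $\{(x,y):x\in J,\ l(x)\le y\le u(x)\}$ is a convex subset of $X$.
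\end{observation}

For a cap $f$ and a cup $g$, let
\[
I(f,g)=\{x: f(x)\ge g(x)\}.
\]
This set lies in the common domain of $f$ and $g$, where $f-g$ is continuous and concave. Hence it is a compact interval, possibly empty. The endpoints of these $k^2$ intervals are the \dfn{events}.

\subsection{Curtains}

Fix a cap $f$. The endpoints of the $k$ intervals $I(f,g)$ cut the axis into open intervals, at most $2k-1$ of which are bounded. On each open interval $J$, the set of cups $g$ with $g\le f$ is constant, and it is empty if $J$ is unbounded. If it is nonempty, let $l$ be the maximum of these cups. The closure of the region between $l$ and $f$ over $J$ is a \dfn{curtain} of $f$. The curtains of a cup are defined symmetrically, and reach up to the minimum of the caps that lie weakly above it.

\begin{lemma}\label{lem:curtains}
There are at most $4k^2-2k$ curtains, and each is a convex subset of $X$.
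\end{lemma}
\begin{proof}
Each of the $2k$ curves has at most $2k-1$ curtains. Consider a curtain of a cap $f$ over $J$; the case of a cup is symmetric. The function $l$ is a maximum of convex functions, so it is convex. For regular $x\in J$, the value $f(x)$ lies in some component $[\beta,\tau]$ of $X_x$. As $\beta$ is the value of a cup and $\beta\le f(x)$, we have $\beta\le l(x)$. Thus $[l(x),f(x)]\subseteq X_x$, and Observation~\ref{obs:fill} applies.
\end{proof}

\subsection{Necks}

For each $x$, order the $2k$ curves by decreasing value at $x$, placing caps before cups in case of a tie. Thus a cap $f$ precedes a cup $g$ exactly when $x\in I(f,g)$. A set $U$ of curves is a \dfn{neck} at $x$ if it is an initial segment of this order, its last curve is a cup, and the next curve is a cap. There are at most $k$ necks at any $x$. The \dfn{gap} of the neck $U$ at $x$ is the nonempty open interval
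\[
G_U(x)=\Bigl(\ \max_{\text{caps } f\notin U} f(x),\ \ \min_{\text{cups } g\in U} g(x)\ \Bigr).
\]
No curve takes a value in the gap. For regular $x$, the gap therefore contains no endpoint of a component of $X_x$, and so
\begin{equation}\label{eq:dichotomy}
G_U(x)\subseteq X_x\qquad\text{or}\qquad G_U(x)\cap X_x=\emptyset .
\end{equation}
A \dfn{lifetime} is a pair consisting of a set $U$ and a maximal interval of abscissae on which $U$ is a neck.

\begin{lemma}\label{lem:lifetimes}
There are at most $3k^2+1$ lifetimes.
\end{lemma}
\begin{proof}
The events split the axis into finitely many cells, each a point or an open interval. Within a cell, all comparisons between a cap and a cup are constant. These comparisons determine the order up to permuting consecutive curves of the same kind, which does not affect the necks. Fix one order for each cell. In the leftmost cell all cups precede all caps, and there is one neck.

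Pass from the order of each cell to that of the next by swapping adjacent curves, so that a pair is swapped once if its relative order differs in the two cells, and not at all otherwise. Since $I(f,g)$ is an interval, a cap $f$ and a cup $g$ are swapped at most twice in the whole process, once in each direction. There are three types of swap.
\begin{itemize}
\item Swapping two curves of the same kind creates no neck.
\item Turning $g,f$ into $f,g$ creates at most two necks, which end immediately before and immediately after the pair.
\item Turning $f,g$ into $g,f$ creates at most one neck, which ends between $g$ and $f$.
\end{itemize}
Every lifetime except the first begins with the creation of its neck, and at most $3k^2$ necks are created.
\end{proof}

During a lifetime, the gap may switch from lying outside $X$ to lying inside $X$. We next show that this requires a vertical part of the boundary. A point of $X$ is \dfn{blind} if it sees no point with a smaller abscissa. An abscissa $x$ is a \dfn{cliff} if some vertical segment of positive length at $x$ consists of blind points. Blind points with distinct abscissae form a hidden set, so the number $b$ of cliffs is at most $\hs(X)$.

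For a lifetime of $U$ whose interval has interior $J$, the \dfn{free stretches} are the connected components of $\{x\in J: G_U(x)\subseteq X_x\}$.

\begin{lemma}\label{lem:stretches}
Over all lifetimes, there are at most $3k^2+1+bk$ free stretches.
\end{lemma}
\begin{proof}
Fix a lifetime. Caps are upper semicontinuous and cups are lower semicontinuous, so the region $R=\{(x,y):x\in J,\ y\in G_U(x)\}$ is open. As $X$ is closed, the set $J^-=\{x\in J: G_U(x)\not\subseteq X_x\}$ is open too.

Suppose that the left endpoint $x_0$ of a free stretch lies in $J$. Then $x_0\notin J^-$, so the gap at $x_0$ lies in the fiber. By maximality of the stretch, every interval $(x_0-\eps,x_0)$ meets $J^-$, and hence contains a regular point of $J^-$. By~\eqref{eq:dichotomy}, the gap at such a point misses the fiber. Now take any $p\in R$ with abscissa $x_0$. A segment leaving $p$ to the left stays in $R$ for a while, so it passes through one of these gaps and is not contained in $X$. Thus every such $p$ is blind, and $x_0$ is a cliff.

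At most $k$ necks exist at each cliff, so at most $bk$ free stretches start at an interior point of their lifetime. Each lifetime has at most one other free stretch, and Lemma~\ref{lem:lifetimes} gives the bound.
\end{proof}

The gap of a free stretch does not sweep out a convex region in general, but it is enclosed in one. For a free stretch of $U$ with nonempty interior $J'$, define on $J'$
\[
u=\min_{\text{caps } f\in U} f,\qquad l=\max_{\text{cups } g\notin U} g .
\]
The closure of the region between $l$ and $u$ over $J'$ is a \dfn{neck piece}.

\begin{lemma}\label{lem:neck}
The neck piece is a convex subset of $X$, and it contains $\{x\}\times G_U(x)$ for all $x\in J'$.
\end{lemma}
\begin{proof}
Let $x\in J'$. Every cap in $U$ precedes the last cup of $U$, so its value at $x$ is finite and is at least the upper end of $G_U(x)$. Symmetrically, every cup outside $U$ has a finite value that is at most the lower end of $G_U(x)$.

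If $x$ is regular, then $G_U(x)$ lies in a component $[\beta,\tau]$ of $X_x$, and $\tau$ is the value of a cap. This cap belongs to $U$, because the caps outside $U$ lie below the gap. Hence $U$ contains a cap and $u(x)\le\tau$. Symmetrically, some cup lies outside $U$ and $l(x)\ge\beta$.

So $u$ is finite and concave on $J'$, $l$ is finite and convex, and the gap lies between them. At regular abscissae $[l(x),u(x)]\subseteq X_x$, and Observation~\ref{obs:fill} applies.
\end{proof}

\subsection{Covering the set}

\begin{lemma}\label{lem:cover}
There are at most $7k^2-2k+1+bk$ curtains and neck pieces. They cover every point of $X$ that sees a point with a different abscissa.
\end{lemma}
\begin{proof}
The count follows from Lemmas~\ref{lem:curtains} and~\ref{lem:stretches}. Let $(x,y)\in X$, where $x$ is regular and is neither an event nor an endpoint of a free stretch. Put
\[
U=\{\text{caps } f: f(x)\ge y\}\ \cup\ \{\text{cups } g: g(x)>y\}.
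\]
This is an initial segment of the order at $x$. It contains a cap, namely one through the top of the component of $y$ in $X_x$. It omits a cup, namely one through the bottom of that component. We distinguish three cases.
\begin{enumerate}
\item The last curve of $U$ is a cap $f$. Every cup $g$ with $g(x)\le f(x)$ comes after $f$, so $g\notin U$ and $g(x)\le y$. There is at least one such cup. Hence a curtain of $f$ contains $(x,y)$.
\item The first curve after $U$ is a cup $g$. Every cap $f$ with $f(x)\ge g(x)$ comes before $g$, so $f\in U$ and $f(x)\ge y$. There is at least one such cap. Hence a curtain of $g$ contains $(x,y)$.
\item Otherwise $U$ is a neck at $x$, and $y\in G_U(x)$. By~\eqref{eq:dichotomy}, the gap lies in $X_x$. So $x$ is interior to a free stretch of $U$, and its neck piece contains $(x,y)$.
\end{enumerate}
Thus the pieces cover all points of $X$ outside countably many vertical lines. If $p$ sees a point with a different abscissa, then the segment between them contains covered points arbitrarily close to $p$. The union of the pieces is closed, so it contains $p$.
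\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Every closed set $X\subseteq\mathbb R^2$ with $\hs(X)\le k$ is a union of at most $8k^2$ convex sets.
\end{theorem}
\begin{proof}
Assume first that $X$ is compact. Apply Theorem~\ref{thm:trace} and Lemma~\ref{lem:cover}, with $b\le k$. A point that remains uncovered sees only points in its own component of its own fiber. Choosing one uncovered point from each such component gives a hidden set, so there are at most $k$ of these components. Each is a vertical segment or a point, and we add them to the cover. The total is at most
\[
(7k^2-2k+1+k^2)+k\ \le\ 8k^2 .
\]

For unbounded $X$ we use a standard compactness argument (see~\cite{LHK72}). Intersecting $X$ with a square does not increase $\hs$. So every finite subset of $X$ can be colored with $8k^2$ colors such that the convex hull of any three points of one color, not necessarily distinct, lies in $X$. By Tychonoff's theorem, all of $X$ has such a coloring. By Carath\'eodory's theorem, the convex hull of each color class lies in $X$.
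\end{proof}

\section{Polygons with holes}\label{sec:polygons}

\subsection{Computing a cover and a hidden set}

Let $P$ be a polygon with $n$ vertices, possibly with holes. We work in the real RAM model. The one step above that is not constructive is the limit in Theorem~\ref{thm:trace}. For polygons, $O(n)$ top points turn out to be enough.

Shear $P$ so that no edge is vertical, and compute its vertical decomposition into $O(n)$ trapezoids, some of which may be triangles. For small $\eps>0$, shrink each trapezoid by removing a vertical strip of width $\eps$ on its left and on its right. The shrunken trapezoids are pairwise disjoint. Let $T$ be the set of their upper corners. These are top points in the relative interiors of edges, so they are not sharp. Lemma~\ref{lem:dilworth} gives a hidden set of some size $j$, and $j$ concave paths that cover $T$.

\begin{lemma}\label{lem:splice}
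The $j$ paths can be replaced by $j$ concave paths in $P$, with $O(n)$ distinct vertices, such that the upper side of every shrunken trapezoid lies on one of them.
\end{lemma}
\begin{proof}
We treat the shrunken trapezoids one at a time, changing the union of the paths only inside the current trapezoid $Z$. Let $p$ and $q$ be its upper left and upper right corners. Before $Z$ is treated, the paths have no vertices in $Z$ other than $p$ and $q$.

Take a path $A$ through $p$ and a path $B$ through $q$. If one of them contains both points, it contains $pq$. If $A$ ends at $p$, we extend it along $pq$, and we do likewise if $B$ starts at $q$. In the remaining case, both paths cross $Z$ from left to right, and they cross each other at a point $w$ where $B$ has the larger slope. We replace them by two new paths. The first follows $A$ up to $p$, then $pq$, and then $B$. The second follows $B$ up to $w$, and then $A$.

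The second path is concave at $w$. The first path, and the extended paths in the earlier case, are concave at $p$ and $q$ because these points are not sharp. Each trapezoid adds at most one vertex.
\end{proof}

\begin{theorem}\label{thm:alg}
Given a polygon $P$ with $n$ vertices, possibly with holes, one can compute in $O(n^3\log n)$ time a hidden set of some size $k$ and a cover of $P$ by at most $7k^2$ convex polygons. In particular, $k\ge \hs(P)/\sqrt{14n}$.
\end{theorem}
\begin{proof}
We treat $\eps$ as a symbolic infinitesimal. Every vertex of a path is a point of $T$ or a crossing of two segments spanned by $T$, so every test asks for the sign of a constant-degree polynomial in $\eps$. The DAG on $T$ and its transitive closure are built in $O(n^3)$ time. Bipartite matching gives the chains and the antichain within the same bound. To output the hidden set, we fix a positive $\eps$ smaller than all positive roots of the polynomials tested.

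To obtain caps, we apply Lemma~\ref{lem:splice} and let $\eps\to0$. A limit of concave paths can have vertical segments only at its ends, and we discard these. The resulting $j$ caps contain the upper sides of all the original trapezoids. We compute cups symmetrically, let $k$ be the size of the larger of the two hidden sets, and pad with empty curves. This gives $k$ caps and $k$ cups that trace $P$.

There are no cliffs, since $P$ has no vertical edge, and every point of $P$ sees a point with a different abscissa. By Lemma~\ref{lem:cover}, at most $7k^2$ curtains and neck pieces cover $P$. We have $k=O(n)$, and the curves have $O(n)$ distinct edges. Each interval $I(f,g)$ is found in $O(n)$ time, and the order in each of the $O(k^2)$ cells is found in $O(n\log n)$ time. As there are no cliffs, the same argument as in Lemma~\ref{lem:stretches}, applied on both sides, shows that one point location decides whether a lifetime is free. Each piece is an intersection of $O(n)$ half-planes. The total time is $O(n^3\log n)$.

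Finally, $\hs(P)\le 7k^2$ by the cover, and $\hs(P)\le 2n$ by any triangulation. Multiplying these gives $\hs(P)^2\le 14nk^2$.
\end{proof}

\subsection{The dependence on the number of holes}

The quadratic lower bound is due to Matou\v{s}ek and Valtr~\cite{MV99}. We give a self-contained polygonal example with two parameters, which also controls the number of holes.

\begin{lemma}\label{lem:lower}
For every odd $m\ge5$ and every $t\ge1$, there is a polygon $P$ with $m$ holes such that $\hs(P)\le t+6m$ and $\cc(P)\ge mt/4$.
\end{lemma}
\begin{proof}
Let $C$ be a regular $m$-gon with center $o$ and side midpoints $c_1,\dots,c_m$. Choose a point $z_i\ne c_i$ on each segment $c_io$, so close to $c_i$ that
\begin{enumerate}
\item[(i)] $z_i$ lies on no segment $c_jc_l$, and
\item[(ii)] $z_i$ is interior to the triangle $c_jc_ic_l$ whenever its angle at $c_i$ is obtuse.
\end{enumerate}
The first condition can be met because $m$ is odd. The second can be met because an obtuse angle inscribed in a circle contains the radius to its vertex.

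Let $\eta>0$ be sufficiently small. On the outside of side $i$, within distance $\eta$ of $c_i$, attach $t$ disjoint congruent isosceles triangles with base angles $\pi/(2m)$. We call them \emph{teeth}. Then remove a triangle of diameter $\eta$ around each $z_i$. Let $P$ be the resulting polygon.

The segment $c_ic_j$ makes an angle of at least $\pi/m$ with sides $i$ and $j$. So a segment joining points of teeth on different sides passes through the bases of both teeth, and by (i) it misses the holes. Hence a hidden set meets the teeth of at most one side, and it has at most one point in each of them. The rest of $P$ has $4m$ vertices and $m$ holes, so it is a union of fewer than $6m$ triangles. Therefore $\hs(P)\le t+6m$.

The tips of two teeth on the same side do not see each other. Any five of the points $c_i$ span a convex pentagon, which has an obtuse angle. By (ii), the convex hull of tips from five different sides contains some $z_i$, which is not in $P$. So a convex subset of $P$ contains at most four of the $mt$ tips.
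\end{proof}

\begin{theorem}\label{thm:holes}
For $h\ge0$ and $k\ge1$, the largest value of $\cc(P)$ over polygons $P$ with at most $h$ holes and $\hs(P)\le k$ is $\Theta(k\cdot\min\{h+1,k\})$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives the upper bound $8k^2$. For the bound $O(k(h+1))$, draw a vertical line through each hole, avoiding all vertices. These lines form at most $h+1$ slabs, and $P$ meets each slab in disjoint simple polygons $P_1,P_2,\dots$. Since a slab is convex, hidden sets of these polygons combine into a hidden set of $P$, so $\sum_i\hs(P_i)\le k$. By the bound $\cc(P_i)=O(\hs(P_i))$ for simple polygons~\cite{BKMP23}, each slab needs only $O(k)$ pieces.

For the lower bound, suppose first that $\min\{h,k/12\}\ge5$. Apply Lemma~\ref{lem:lower} with $t=\lfloor k/2\rfloor$, and with $m$ the largest odd integer not exceeding $\min\{h,k/12\}$. Otherwise the claimed bound is $\Theta(k)$, and any simple polygon with $\hs(P)=k$ attains it.
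\end{proof}

\section{Conclusion}

A closed planar set with no hidden set of more than $k$ points is a union of $O(k^2)$ convex sets. This matches the lower bound of Matou\v{s}ek and Valtr~\cite{MV99} and replaces their cubic upper bound. For polygons, the gap between the two quantities grows linearly with the number of holes until that number reaches the order of $k$, and then it stops growing.

We have not determined the best constant, and the use of Dilworth's theorem has no obvious counterpart in $\mathbb R^3$. On the algorithmic side, the number of pieces that we construct is independent of $n$. It would be interesting to know whether the same structure can replace the ratio $O(\log n)$ of~\cite{EW03,FMY26} by $O(\log\cc(P))$.

\end{document}
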